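# Second Hulls of Wild Knots and Thick Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point lies in the second hull of a closed space curve if every plane through it cuts the curve at least four times. We prove that every knotted simple closed curve, tame or wild, has a second hull with nonempty interior. If the knot has thickness $\tau$, its second hull contains a ball of radius $\tau/300$. We also determine exactly which links can have a second hull of zero volume.

---

A knot has to go twice around some point of space. To make this precise, Cantarella, Kuperberg, Kusner and Sullivan [CKKS] defined the $n$th hull $h_n(K)$ to be the set of points through which every plane cuts $K$ at least $2n$ times. They proved that $h_2(K)$ is nonempty whenever $K$ has a knotted inscribed polygon. They also conjectured that the second hull of a knot, unlike that of a Hopf link, always has positive volume.

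Denne [De] used alternating quadrisecants to show that every nontrivial tame knot has a nonempty second hull. Petrunin and Stadler [PS, Theorem 8] showed that the second hull of a nontrivial polygonal knot has nonempty interior. These results do not cover general wild knots, and they give no bound on the size of the hull.

Our main theorem has no regularity hypothesis: *a simple closed curve whose second hull has empty interior is tame and unknotted.* The volume conjecture therefore holds for all knots, including wild ones whose complements have infinite cyclic fundamental group.

For thick knots we prove a quantitative form: the second hull of a knot of thickness $\tau$ contains a ball of radius $\tau/300$. Linear dependence on $\tau$ is the best possible. The constant is not meant to be sharp, and we know only that the optimal one lies between $1/300$ and $1$.

For links, we show that the Hopf link is essentially the only exception. A link has a position whose second hull has zero volume exactly when it is a split union of keychains. For higher hulls, which were studied by Izmestiev [Iz], we show that whenever the type of a polygonal knot forces an $n$th hull, that hull has interior.

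## 1. Definitions and Conventions

A *knot* is any simple closed curve in $\mathbb R^3$, and a *link* is a finite disjoint union of knots. A link is *tame* if a homeomorphism of $\mathbb R^3$ makes it polygonal. A knot is *unknotted* if a homeomorphism of $\mathbb R^3$ makes it a round circle. In particular, wild knots count as knotted.

Intersections of a closed curve with a plane are counted as in [CKKS]. Each component of the preimage of the plane counts once if the curve changes sides there, and twice otherwise. Infinitely many components give an infinite count.

It will be convenient to ignore glancing intersections. We describe a plane as the zero set of an affine function $f$ with unit gradient.

**Definition.** For a closed curve $K$, let $s(f,K)$ be the supremum of the even numbers $2m$ such that $f$ is alternately positive and negative at $2m$ cyclically ordered points of $K$. For a link, add the values on the components. The *strict $n$th hull* $h_n^\circ(K)$ is the set of points $p$ such that $s(f,K)\ge 2n$ whenever $f(p)=0$.

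The last part of the next lemma is a variant of [CKKS, Lemma 2].

**Lemma 1.** *The set $h_n^\circ(K)$ is open and is contained in $h_n(K)$. No value $s(f,K)$ increases if a subarc $A$ is replaced by its chord, or by two segments joining its endpoints to a point $o\in\operatorname{conv}A$.*

*Proof.* A strict alternation of signs survives small changes in $f$. Since the unit gradients form a compact set, the complement of $h_n^\circ(K)$ is closed. An alternation at $2m$ points gives at least $2m$ components of intersection, so $h_n^\circ\subset h_n$.

Now consider an alternation on the modified curve. Each of its points on a new segment can be moved to an end of that segment without passing a zero of $f$. If $o$ is then one of the points, replace it by a point of $A$ where $f$ has the same sign. This gives an alternation on $K$. ∎

Compact sets $X$ and $Y$ are *separated* by $f$ if $f\ge0$ on $X$ and $f\le 0$ on $Y$. Both sets may touch the plane. To remove unnecessary contact we use the function
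$$\varphi=f+c\,\big(\operatorname{dist}(\cdot,Y)-\operatorname{dist}(\cdot,X)\big),\qquad 0<c<\tfrac12. \tag{1}$$
It is positive on $X\smallsetminus Y$, negative on $Y\smallsetminus X$, and zero on $X\cap Y$. The difference $\varphi-f$ is $2c$-Lipschitz. Hence, if $f$ is one of three orthonormal coordinates, replacing it by $\varphi$ is a homeomorphism of $\mathbb R^3$.

We use three classical facts about tameness.

- Planar arcs are tame and planar knots are unknotted, by the Schoenflies theorem.
- Locally tame links are tame [Bi, Mo].
- A knot is tame if its complement is *1-alg* at each of its points [BW, Ca]. At $q\in K$ this means that each sufficiently small neighborhood $U$ of $q$ contains a neighborhood $V$ such that every loop in $V\smallsetminus K$ which is null-homologous in $U\smallsetminus K$ is contractible in $U\smallsetminus K$.

## 2. Cutting Corners

Let $Q$ be a closed polygon, not necessarily embedded, with vertices $v_i$ indexed modulo $N$. We say that $f$ *alternates weakly* at $2m$ vertices if there are indices $i_1<\dots<i_{2m}<i_1+N$ with $(-1)^lf(v_{i_l})\ge0$ for all $l$.

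This happens whenever the plane $f=0$ cuts $Q$ at least $2m$ times. Indeed, assign a sign to each run of vertices in the plane, opposite to the sign of the preceding vertex. Each crossing then contributes one sign change, and each glancing intersection contributes two. (If $Q$ lies in the plane, there is nothing to check.)

For $0<\epsilon<1$, let $Q^\epsilon$ be the polygon obtained by applying the substitution
$$v_i\mapsto(1-\epsilon)v_i+\epsilon v_{i+1}$$
$N$ times. Such maps are classical examples of variation-diminishing transformations [SW]. We need the following strict form of that property.

**Lemma 2.** *Suppose $Q$ is not planar. If $f$ alternates weakly at $2m$ vertices of $Q^\epsilon$, then $s(f,Q)\ge2m$.*

*Proof.* Let $y_i^j$ be the value of $f$ at the $i$th vertex after $j$ substitutions. We carry a weak alternation back from stage $j+1$ to stage $j$.

If $(-1)^ly^{j+1}_i\ge0$, there are three possibilities.

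- If $(-1)^ly^j_i>0$, keep the index $i$.
- If that fails but $(-1)^ly^j_{i+1}>0$, move the index to $i+1$.
- Otherwise $y^j_i=y^j_{i+1}=y_i^{j+1}=0$, and we keep the index $i$.

Two consecutive indices cannot collide. The one that moved would have a strict sign, opposite to the weak sign of the other. So we arrive at a weak alternation at stage $0$.

Suppose one of its values is zero. Then that index $i$ fell under the third possibility at every stage, so $y_i^0=y_i^1=\dots=y_i^N=0$. Now $y_i^j$ is a linear combination of $y^0_i,\dots,y^0_{i+j}$ whose last coefficient is $\epsilon^j$. Hence all the $y^0$ vanish, and $Q$ is planar, contrary to assumption. ∎

The *hull number* of a tame link type is the largest $n$ such that all its polygonal representatives have nonempty $n$th hull.

**Theorem.** *Let $L$ have an inscribed polygonal link of hull number at least $n$, no component of which is planar. Then $h_n^\circ(L)$ is nonempty.*

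*Proof.* Let $Q$ be the inscribed link, and form $Q^\epsilon$ one component at a time. For small $\epsilon$ it is isotopic to $Q$, so $h_n(Q^\epsilon)$ is nonempty. Lemmas 2 and 1 give $h_n(Q^\epsilon)\subset h_n^\circ(Q)\subset h_n^\circ(L)$. ∎

For example, by Izmestiev's bound [Iz], the $n$th hull of every polygonal $(p,q)$ torus knot with $2\le p<q$ has interior for $n\le\lceil p/2\rceil$. For the second hull, a limiting argument handles all tame knots.

**Proposition.** *A tame knot $K$ with $h_2^\circ(K)=\emptyset$ is unknotted.*

*Proof.* Suppose $K$ is knotted, and fix a solid torus with core $K$. Every embedded polygon inside it that is homotopic there to the core is a satellite of $K$, and so is knotted.

Choose a fine nonplanar polygon $Q$ inscribed in $K$, and a small $\epsilon$. Let $Q_k$ be embedded polygons whose vertices converge to those of $Q^\epsilon$. They are eventually knotted, so by the main theorem of [CKKS] there are points $p_k\in h_2(Q_k)$. Pass to a subsequence with $p_k\to p$.

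If $f(p)=0$, then $f-f(p_k)$ alternates weakly at four vertices of $Q_k$. In the limit, $f$ alternates weakly at four vertices of $Q^\epsilon$. Lemmas 2 and 1 give $s(f,K)\ge4$. Thus $p\in h_2^\circ(K)$, a contradiction. ∎

## 3. The Second Hull of an Arbitrary Knot

Throughout this section, $K$ is a knot with $h_2^\circ(K)=\emptyset$, parametrized by a map $\gamma$ of period $1$. We aim to show that $K$ is tame. The first step is to find planes that cut off short pieces of it.

**Definition.** A *cut* is a triple $(f,a,b)$ with $a\le b\le a+1$, such that $f\circ\gamma\ge0$ on $[a,b]$ and $f\circ\gamma\le0$ on $[b,a+1]$.

Limits of cuts are cuts, and if $(f,a,b)$ is a cut then so is $(-f,b,a+1)$. A plane that meets $K$ and has $s(f,K)\le2$ belongs to a cut. To see this when $f$ takes both signs, let $[a,b]$ be a maximal interval on which $f\circ\gamma$ is nonnegative and somewhere positive. When $f$ takes only one sign, use a zero of $f\circ\gamma$ for both ends. Thus every point of $\operatorname{conv}K$ lies on the plane of a cut.

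**Lemma 3.** *For every $x\in\mathbb R$ there are cuts $(f_k,a_k,b_k)$ with $a_k<x\le b_k$ such that $a_k\to x$ and $b_k\to b<x+1$.*

*Proof.* Suppose not. Let $F$ be the set of functions $f$ that occur in cuts $(f,a,b)$ with $a<x\le b$.

This set is compact. Indeed, a limit of such cuts either has $a<x$, or has $a=x$ and, by our supposition, $b=x+1$. In the latter case $f\ge0$ on $K$ and $f(\gamma(x))=0$, so $(f,x-1,x)$ is a cut.

For each cut, either $f$ or $-f$ belongs to $F$. Hence $\min_{f\in F}f(p)\le0$ for every $p\in\operatorname{conv}K$. By the minimax theorem, some finite convex combination $\sum c_if_i$, with $f_i\in F$ and $c_i>0$, is nonpositive on $\operatorname{conv}K$.

Choose corresponding cuts $(f_i,a_i,b_i)$ with $a_i<x\le b_i$, numbered so that $a_1$ is the largest $a_i$. On $\gamma[a_1,x]$ all the $f_i$ are nonnegative, so they all vanish there. Therefore $(f_1,a,b_1)$ is a cut for every $a\in(a_1,x)$. Since $b_1\le a_1+1<x+1$, letting $a\to x$ contradicts the supposition. ∎

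**Lemma 4.** *For every $\epsilon>0$, the knot $K$ can be divided into at least three arcs of diameter less than $\epsilon$, any two of which are separated.*

*Proof.* For $0<\delta\le\frac12$, call an interval $[a,b]$ *$\delta$-isolated* if $\gamma[a,b]$ is separated both from $\gamma[a-\delta,a]$ and from $\gamma[b,b+\delta]$. We first claim that for each $x$ there is a $\delta$ such that $x$ has arbitrarily short neighborhoods which are unions of one or two $\delta$-isolated intervals.

A cut with $b-a\le\frac12$ makes $[a,b]$ a $\frac12$-isolated interval. So the claim holds if there are cuts with $a<x<b$ and $b-a$ arbitrarily small. Otherwise, take the cuts of Lemma 3.

If $b=x$, then $b_k=x$ for large $k$, and $[a_k,x]$ is $\frac12$-isolated. If $b>x$, put $\delta=\frac12\min(b-x,\,x+1-b)$. For large $k$, the plane of $f_k$ separates $\gamma[a_k,x]$ from $\gamma[a_k-\delta,a_k]$. The plane of a limiting cut $(f,x,b)$ separates it from $\gamma[x,x+\delta]$. So $[a_k,x]$ is $\delta$-isolated. Reversing the parametrization gives intervals on the other side of $x$, and proves the claim.

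Let $d(\delta)>0$ be the least distance between points of $K$ whose parameters differ by at least $\delta/2$ modulo $1$. This is nondecreasing in $\delta$. By the claim and compactness, we can cover $\mathbb R/\mathbb Z$ by finitely many closed intervals $I_i$ such that

- $I_i$ is $\delta_i$-isolated and has length at most $\delta_i/4$;
- $\gamma(I_i)$ has diameter less than both $\epsilon$ and $d(\delta_i)/2$.

Take a minimal subcover, numbered so that $\delta_1\ge\delta_2\ge\cdots$. Let $J_j$ be the closure of $I_j\smallsetminus\bigcup_{i<j}I_i$. By minimality, each $J_j$ is a nondegenerate interval. These intervals subdivide the circle and have length at most $1/8$.

Let $i<j$. If $J_j$ comes within $\delta_i/2$ of $I_i$, then it lies in one of the two intervals of length $\delta_i$ adjoining $I_i$, so its image is separated from $\gamma(I_i)$. Otherwise the two images are at distance at least $d(\delta_i)$. They then lie in disjoint round balls, and again they are separated. ∎

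Planar arcs in this subdivision need no further attention, except where two of them meet.

**Lemma 5.** *If two separated planar arcs meet only at a common endpoint, their union is a tame arc.*

*Proof.* Choose affine coordinates $(y,z)\in\mathbb R^2\times\mathbb R$ in which the common endpoint is the origin, the separating plane is $z=0$, and both arcs project injectively to that plane. By (1), a homeomorphism preserving vertical lines puts one arc strictly above $z=0$ and the other strictly below, apart from the origin.

The upper arc is now the graph of a function $g$ over its projection. Choose a continuous function $g'$ on this projection that increases strictly from $0$ as we move along it from the origin. Extend $g$ and $g'$ continuously to $\mathbb R^2$, so that both are positive away from the origin.

On each upward vertical ray, map $[0,g(y)]$ linearly onto $[0,g'(y)]$ and translate the rest. This is a homeomorphism of the upper half-space that fixes its boundary. Treat the lower half-space in the same way.

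Now $z$ is strictly monotone along the union of the arcs. Translating each horizontal plane within itself turns that union into a segment. ∎

We enclose the nonplanar arcs in balls, which we call *beads*. The use of small spheres meeting a curve twice goes back to Harrold [Ha].

**Lemma 6.** *Let $A_i$ be the arcs given by Lemma 4. For each nonplanar $A_i$ there are a point $o_i\in\operatorname{conv}A_i$ and a ball $B_i$ of diameter at most $2\epsilon$ with the following properties.*

1. *The boundary $\partial B_i$ is a continuous radial graph about $o_i$.*
2. *The set $B_i\cap K$ is $A_i$, and $\partial B_i\cap K$ consists of the two endpoints of $A_i$.*
3. *The interior of $B_i$ misses all the other beads.*

*Let $K'$ be obtained by replacing each nonplanar $A_i$ with the two radii from $o_i$ to its endpoints. Then $K'$ is tame and unknotted.*

*Proof.* Choose functions $f_{ij}=-f_{ji}$ separating $A_i$ from $A_j$, and modify them by (1) to obtain $\varphi_{ij}=-\varphi_{ji}$. For nonplanar $A_i$, choose $o_i$ in the interior of its convex hull. All the numbers $f_{ij}(o_i)$ are then at least some $\mu>0$.

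Let $D=\operatorname{diam}K$, so that $|\varphi_{ij}-f_{ij}|\le cD$. Take $c$ so small that $\mu-cD>2c\epsilon$, and set
$$B_i=\{p:\ |p-o_i|\le\epsilon,\ \ \varphi_{ij}(p)\ge0\text{ for all }j\ne i\}.$$

We have $\varphi_{ij}(o_i)>0$. Suppose $\varphi_{ij}$ becomes nonpositive within distance $\epsilon$ along a ray from $o_i$. Then $f_{ij}$ decreases along that ray at a rate of at least $(\mu-cD)/\epsilon>2c$. So $\varphi_{ij}$ is strictly decreasing along the entire ray.

Thus each ray leaves $B_i$ exactly once, and all the defining inequalities are strict before it does. This proves property 1, and shows that the interior of $B_i$ is given by the strict inequalities. Properties 2 and 3 follow from the signs in (1).

These properties make $K'$ a simple closed curve. It consists of finitely many planar arcs, which are still pairwise separated. By Lemma 5 it is locally tame, and hence tame. Lemma 1 gives $h_2^\circ(K')=\emptyset$, so $K'$ is unknotted by the Proposition. ∎

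**Main Theorem.** *If a simple closed curve in $\mathbb R^3$, tame or wild, is knotted, then its strict second hull is nonempty. In particular, its second hull has nonempty interior and positive volume.*

*Proof.* We continue to assume that $h_2^\circ(K)=\emptyset$. By the Proposition, it suffices to prove that $K$ is tame.

Given beads as in Lemma 6, define
$$\rho:\mathbb R^3\smallsetminus K'\to\mathbb R^3\smallsetminus K$$
to be radial projection to the boundary within each bead, and the identity elsewhere. Property 2 ensures that its image misses $K$. Note also that a loop missing $K$ and the interiors of the beads has the same linking number with $K$ as with $K'$.

*The knot group is cyclic.* Let $\ell$ be a loop that misses $K$ and has linking number zero with it. Choose $\epsilon$ so small that the beads miss $\ell$. Since $K'$ is unknotted, $\ell$ contracts in its complement. Composing with $\rho$, we see that $\ell$ contracts in the complement of $K$. Thus linking number identifies $\pi_1(\mathbb R^3\smallsetminus K)$ with $\mathbb Z$.

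*The same holds within each bead $B$.* The annulus $\partial B\smallsetminus K$ has a radial bicollar, of variable width, that misses $K$. Its core links $K$ once, so its fundamental group injects into the groups on both sides. By van Kampen's theorem, the knot group is the amalgamated product of those two groups. Hence $\pi_1(B\smallsetminus K)$ injects into $\mathbb Z$, and is generated by the core of the annulus.

*The complement is 1-alg.* Fix $q\in K$ and a neighborhood $U$. We find a neighborhood $V$ such that each loop in $V\smallsetminus K$ with linking number zero contracts in $U\smallsetminus K$. Choose $\epsilon$ so that $U$ contains the closed $3\epsilon$-ball about $q$. If $q$ is interior to a bead, that interior serves as $V$, by the previous paragraph.

Otherwise $q\in K'$. Since $K'$ is tame, there is an open neighborhood $W$ of $q$, inside the $\epsilon$-ball, such that linking number identifies $\pi_1(W\smallsetminus K')$ with $\mathbb Z$.

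At most two beads contain $q$. For each such bead $B$, choose a disk neighborhood $\Delta\subset W$ of $q$ in $\partial B$ that meets $K$ only at $q$. Choose a neighborhood $V\subset W$ of $q$ whose closure meets no other beads, and meets each such $\partial B$ only in the interior of its disk $\Delta$.

Let $\ell\subset V\smallsetminus K$ have linking number zero. If it lies in a single bead, it contracts there. If not, consider its excursions into the interior of a bead $B$.

If there are infinitely many excursions, their diameters tend to zero, while $\ell$ stays a positive distance from $K$. So all but finitely many can be pushed radially into $\Delta$ without meeting $K$, and these pushes form one continuous homotopy. Each remaining excursion is homotopic in $B\smallsetminus K$, relative to its ends, to a path in $\Delta\smallsetminus\{q\}$. This is because that punctured disk is connected and carries $\pi_1(B\smallsetminus K)$.

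We have now deformed $\ell$, within $U\smallsetminus K$, to a loop in $W$ that misses the interiors of all beads. It has linking number zero with $K'$, so it contracts in $W\smallsetminus K'$. Applying $\rho$ gives a contraction that misses $K$ and lies in the union of $W$ and the beads meeting $W$. This union is contained in $U$.

The complement of $K$ is therefore 1-alg at every point, and $K$ is tame. ∎

## 4. Links

A *keychain* is an unknot, called its ring, together with any number of disjoint meridian circles. The unknot and the Hopf link are the first two examples.

**Theorem.** *If a link $L$ has empty strict second hull, then it is tame and is a split union of keychains. Conversely, every split union of keychains has a position whose second hull has zero volume.*

*Proof.* Suppose $h_2^\circ(L)=\emptyset$. By the Main Theorem each component is tame and unknotted, so $L$ is tame. Call a component a *key* if it lies in a plane $f=0$ with $s(f,L)\le2$.

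If $A$ and $B$ are distinct components that are not keys, the relative interiors of their convex hulls are disjoint. Indeed, a common point would lie on a plane with $s(f,L)\le2$. This plane contains neither component, so $f$ takes both signs on each of them, which gives $s(f,L)\ge4$.

Shrink each of these components by homotheties toward a relative interior point of its convex hull. They remain disjoint, and cutting off the generating vector fields extends the motion to an ambient isotopy of their union. They end up in disjoint balls. So the components that are not keys form a trivial link.

Now let $A$ be a key, lying in the plane $f=0$. We can write $L\smallsetminus A=X^+\cup X^-$, where $X^\pm$ are compact, $\pm f\ge0$ on $X^\pm$, and $X^+\cap X^-$ is either empty or a pair of points on one component $B$. Apply (1) to $A\cup X^+$ and $A\cup X^-$. After the resulting homeomorphism, $A$ lies in a plane that meets the rest of $L$ only in $X^+\cap X^-$.

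Complete this plane to a sphere in $S^3$. If one of the two disks bounded by $A$ misses $L\smallsetminus A$, then $A$ is a split unknot. Otherwise each disk contains one point of $B$, and we claim that $A$ is a meridian of $B$.

Shrink $A$ along one disk into a small ball that meets $L\smallsetminus A$ in an unknotted arc of $B$. Since $B$ is unknotted, this displays $L$ as a connected sum, along $B$, of $L\smallsetminus A$ and a copy of $A\cup B$.

By the van Kampen argument used for beads, the complement of $B$ on each side of the sphere has fundamental group $\mathbb Z$. The complement of $A\cup B$ is obtained by gluing these two sides along two punctured disks, each carrying a meridian of $B$. Its group is therefore $\mathbb Z^2$. A tame two-component link with abelian group is the Hopf link [Ka, §6.3], which proves the claim.

We can thus rebuild $L$ from a trivial link by adding the keys one at a time, each as a split unknot or as a meridian. Each key has nonzero linking number with at most one component of $L$. So a key can receive a meridian only while it is a split unknot, and then the two form a split Hopf link. Every other meridian is added to a component that is not a key. Hence $L$ is a split union of keychains.

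For the converse, place the rings as round circles in the plane $z=0$, with disjoint ranges of $x$. Place the meridians as small circles in distinct planes $x=\text{const}$. Every other plane $x=\text{const}$ cuts the link at most twice, so the second hull lies in finitely many planes. ∎

## 5. Thick Knots

A knot of thickness $\tau$ is a $C^{1,1}$ curve whose open normal tube of radius $\tau$ is embedded. Its curvature is at most $1/\tau$ [CKS]. Any two of its points at distance $d<2\tau$ are joined by a subarc of length at most $2\tau\arcsin(d/2\tau)$ [DDS]. These are the only properties of thickness that we need.

We use the clipping operation of [CKKS], and reduce to four planes as in the arguments with Helly's theorem there and in [Iz]. Polygons and planes in this section are in general position, which can always be arranged by a small perturbation.

Suppose the boundary of a half-space $H$ cuts a polygonal knot $Q$ at most twice. To *clip* $Q$ to $H$ is to replace the arc outside $H$, if there is one, by its chord. If $Q$ misses $H$, the result is empty and counts as an unknot. The knot $Q$ is the connected sum of its clippings to the two sides, and clipping does not increase the number of intersections with other planes.

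Let $C$ be a bounded intersection of finitely many such half-spaces. Write $Q_C$ for the result of clipping to each in turn. If $Q$ misses the interior of $C$, then $Q_C$ lies on $\partial C$ and is trivial. Otherwise, call the closures of the components of $Q\smallsetminus C$ the *outer arcs*.

**Lemma 7.** *The knot type of $Q_C$ does not depend on the order of clipping. It is unchanged if part of an outer arc is replaced by a chord that misses $C$, provided the new curve is embedded.*

*Proof.* Clipping leaves $Q\cap C$ alone. It replaces each outer arc $\beta$ by an arc in $\partial C\cap\operatorname{conv}\beta$ with the same ends.

These sets are pairwise disjoint. Indeed, a point of $\partial C$ lies on the boundary of one of the half-spaces $H$. Since $Q\smallsetminus\operatorname{int}H$ is connected, all outer arcs but at most one lie in $\operatorname{int}H$, as do their convex hulls.

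We may therefore compare two choices of replacement arcs by changing one arc at a time. Two arcs on $\partial C$ with the same ends, once their interiors are pushed outside $C$, are isotopic in the exterior of $C$ relative to those ends. So the knot type does not depend on these choices. Replacing part of $\beta$ by a chord only shrinks $\operatorname{conv}\beta$, which gives the last assertion. ∎

We will recognize unknots by a form of the one-bridge criterion.

**Lemma 8.** *Let $U$ and $V$ be subarcs of a knot, possibly empty. Suppose that in some diagram $U$ contains no undercrossing and $V$ contains no overcrossing. If every crossing has its upper point in $U$ or its lower point in $V$, the knot is trivial.*

*Proof.* There are no crossing points in $U\cap V$, so we can shorten or discard the arcs to make them disjoint. Raise $U$ to height $1$, lower $V$ to height $-1$, and put the rest at height $0$, with monotone transitions. This preserves the diagram. After a perturbation, the height has just one maximum and one minimum. ∎

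The next lemma contains the main estimate. Say that a polygon $Q$ is *straight at scale $\delta$* if, for each $p\in Q$, the points of $Q$ within distance $\delta$ of $p$ lie on a subarc whose edge directions differ pairwise by at most $1/3$ radian.

**Lemma 9.** *Let $Q$ be a polygonal knot that is straight at scale $\delta$. Let $T$ be a tetrahedron whose face planes each cut $Q$ at most twice. If $Q_T$ is nontrivial, the inradius of $T$ is at least $\delta/48$.*

*Proof.* Suppose the inradius $r$ is less than $\delta/48$. Let $\lambda_1,\dots,\lambda_4$ be the barycentric coordinates of $T$. Since $\sum|\nabla\lambda_i|=1/r$, one of these gradients has length greater than $12/\delta$. Call its direction $\nu$. The width of $T$ in that direction is less than $\delta/12$.

Write
$$\Gamma_i=Q\cap\{\lambda_i\le0\},\qquad \sigma(p)=\{i:\lambda_i(p)<0\}.$$
Each $\Gamma_i$ is an arc or is empty.

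*Choosing a projection.* At most eight edges of $Q$ cross the face planes. The unit vectors within angle $1/3$ of their lines fill a fraction of the sphere that is at most $8(1-\cos\frac13)<\frac12$. So there is a generic unit vector $u$ outside this set with $|u\cdot\nu|\ge\frac12$. We call $u$ vertical and project along it.

A crossing is a pair of points $p$ and $q=p+tu$ on $Q$, with height $t>0$. We claim that if $t<\delta$, then $\sigma(p)=\sigma(q)\neq\emptyset$.

Take the subarc given by straightness at $p$. Its chord $pq$ makes an angle of at most $1/3$ with each of its edges. By the choice of $u$, the subarc crosses no face plane, so $\sigma$ is constant on it. It contains a point at distance $\delta$ from $p$, in a direction within angle $1/3$ of $\pm u$. Its extent along $\nu$ is therefore at least
$$\delta\cos\left(\tfrac\pi3+\tfrac13\right)>\delta/12.$$
So it cannot lie in $T$, and the claim follows.

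*Erasing loops.* Suppose the two points of a crossing lie on the same outer arc and the segment between them misses $T$. Replace the intervening subarc by this vertical segment. The curve remains embedded, since the projection has no triple points. It loses at least one crossing and gains none. By Lemma 7, the type of $Q_T$ is unchanged.

Repeat this as long as possible, keeping the same notation. The resulting $Q$ is knotted, because it has $Q_T$ as a summand. Any crossing with $\sigma(p)\cap\sigma(q)\ne\emptyset$ could be erased. So every remaining crossing has $\sigma(p)\cap\sigma(q)=\emptyset$ and, by the claim, $t\ge\delta$.

*Weighing the crossings.* Let $u_i=u\cdot\nabla\lambda_i$. Call $i$ a *top* index if $u_i<0$, and a *bottom* index if $u_i>0$. Since $\sum u_i=0$, the sums of $|u_i|$ over the top and bottom indices have a common value $S$. By the choice of $u$, we have $S>6/\delta$. Put $w_i=|u_i|/S$, and write $w(\sigma)=\sum_{i\in\sigma}w_i$.

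At a crossing, $\sigma(p)$ contains only bottom indices and $\sigma(q)$ only top indices, since these sets are disjoint. Therefore

- $\lambda_i(p)\ge tSw_i$ for top indices outside $\sigma(q)$;
- $\lambda_i(p)\ge-tSw_i$ for $i\in\sigma(p)$;
- $\lambda_i(p)\ge0$ for all other indices.

Adding these gives $1\ge tS\big(1-w(\sigma(q))-w(\sigma(p))\big)$. Hence
$$w(\sigma(p))+w(\sigma(q))>\tfrac56. \tag{2}$$

Let $i$ and $j$ be the heaviest top and bottom indices. The arc $\Gamma_i$ has no undercrossings, and $\Gamma_j$ has no overcrossings. By Lemma 8, some crossing has $q\notin\Gamma_i$ and $p\notin\Gamma_j$. Then (2) gives $w_i+w_j<\frac76$.

If the indices were divided into groups of one and three, this sum would be at least $\frac43$. So there are two top indices, say $1,2$, and two bottom indices, $3,4$. Moreover, all four weights lie strictly between $\frac13$ and $\frac23$. By (2), every crossing satisfies $|\sigma(p)|+|\sigma(q)|\ge2$.

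If $\Gamma_1$ met $\Gamma_2$, Lemma 8 would apply with $U=\Gamma_1\cup\Gamma_2$ and $V=\Gamma_3$. So these arcs are disjoint, and likewise $\Gamma_3$ and $\Gamma_4$ are disjoint. Each crossing now consists of one of $\Gamma_1,\Gamma_2$ passing over one of $\Gamma_3,\Gamma_4$. All four types must occur, since otherwise Lemma 8 applies again.

The vertical line of a crossing misses $T$. For suppose that it contains $z\in T$, and that, say, $q\in\Gamma_1$ and $p\in\Gamma_3$. Since $\lambda_2(q)\ge0$ and $\lambda_2(z)\le1$, the point $q$ is at most $1/(Sw_2)<3/S$ above $z$. Using $\lambda_4$ in the same way, $p$ is less than $3/S$ below $z$. This gives $t<6/S<\delta$, a contradiction.

It follows that no top arc meets a bottom arc, since a crossing between them could then be erased. Thus the four $\Gamma_i$ are disjoint, and are exactly the outer arcs. Their endpoints project into the shadow $R$ of $T$, and all crossings lie outside $R$.

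*The remaining diagram.* The functions
$$x=\lambda_2/w_2-\lambda_1/w_1,\qquad y=\lambda_4/w_4-\lambda_3/w_3$$
are constant on vertical lines, and give coordinates on the plane of projection. The origin is interior to $R$, since it is the image of the point with $\lambda_i=w_i/2$. The arcs $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ project into the half-planes $x>0$, $x<0$, $y>0$, $y<0$, respectively.

Identify the closed exterior of $R$, including infinity, with a round disk in which the two axes are diameters. For each $\Gamma_i$, replace the part between its first exit from $R$ and its last return by a chord of this disk. Keep the top arcs over everything and the bottom arcs under everything. Each arc stays in its own half-plane, so these are reroutings of overpasses and underpasses, and they preserve the knot type.

There is now at most one crossing of each of the four types. By Lemma 8 there is exactly one of each, so the chords form the pattern $\#$. Inside $R$, their eight ends are joined in pairs by disjoint arcs. Some two neighboring ends must be joined to each other.

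If these ends both belong to top chords, or both to bottom chords, the knot has a single overpass or underpass and is trivial. Otherwise they issue from the same crossing. A Reidemeister move of type I removes that crossing, and Lemma 8 shows that the knot is trivial. In both cases we have a contradiction. ∎

**Theorem.** *If $K$ is a nontrivial knot of thickness $\tau$, then $h_2^\circ(K)$, and hence $h_2(K)$, contains a ball of radius $\tau/300$.*

*Proof.* Suppose not. Then every point of space is within $\tau/300$ of a plane with $s(f,K)\le2$. Fix a tetrahedron containing $K$ in its interior. By compactness, there is a finite family of such planes, including its face planes, such that each point of the tetrahedron is at distance less than $\tau/295$ from one of them.

Put $\delta=0.165\,\tau$. The points of $K$ within distance $\delta$ of a given point lie on a subarc whose tangent directions differ by at most
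$$4\arcsin(\delta/2\tau)<\tfrac13.$$
Hence a sufficiently fine inscribed polygon $Q_0$ is straight at scale $\delta$, and so is any sufficiently small perturbation of it. For small $\epsilon$, let $Q$ be a generic polygon very close to $Q_0^\epsilon$. It is knotted, as in the proof of the Proposition.

By Lemmas 1 and 2, none of our finitely many functions $f$ alternates weakly at four vertices of $Q_0^\epsilon$. This is an open condition. So we can perturb the planes into general position in such a way that each cuts $Q$ at most twice and the distance bound still holds.

Clip $Q$ along these planes in turn, always keeping a side on which the result is knotted. We obtain a bounded convex cell $C$, of inradius less than $\tau/295$, with $Q_C$ nontrivial.

The origin lies in the convex hull of the normals to the faces touched by a largest ball in $C$. By Carathéodory's theorem and general position, four of those face planes bound a tetrahedron $T$ with the same inradius as $C$. By Lemma 7 we may clip along these four planes first. So $Q_C$ is a summand of $Q_T$, and $Q_T$ is nontrivial.

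Since $\tau/295<\delta/48$, this contradicts Lemma 9. ∎

No constant greater than $1$ can replace $1/300$, for any knot type. Draw a very large diagram, and lift the overcrossings gently to a height just above $2\tau$. The resulting knot has thickness at least $\tau$, while its entire convex hull lies in a slab of width just above $2\tau$. Finding the best constant remains open.

## References

[Bi] R. H. Bing, *Locally tame sets are tame*, Ann. of Math. 59 (1954), 145–158.

[BW] W. S. Boyd and A. H. Wright, *A 1-alg simple closed curve in $E^3$ is tame*, Canad. J. Math. 25 (1973), 646–656.

[Ca] J. W. Cannon, *ULC properties in neighbourhoods of embedded surfaces and curves in $E^3$*, Canad. J. Math. 25 (1973), 31–73.

[CKKS] J. Cantarella, G. Kuperberg, R. B. Kusner and J. M. Sullivan, *The second hull of a knotted curve*, Amer. J. Math. 125 (2003), 1335–1348.

[CKS] J. Cantarella, R. B. Kusner and J. M. Sullivan, *On the minimum ropelength of knots and links*, Invent. Math. 150 (2002), 257–286.

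[De] E. Denne, *Alternating quadrisecants of knots*, arXiv:math/0510561.

[DDS] E. Denne, Y. Diao and J. M. Sullivan, *Quadrisecants give new lower bounds for the ropelength of a knot*, Geom. Topol. 10 (2006), 1–26.

[Ha] O. G. Harrold, Jr., *The enclosing of simple arcs and curves by polyhedra*, Duke Math. J. 21 (1954), 615–621.

[Iz] I. Izmestiev, *On the hull numbers of torus links*, arXiv:math/0412139.

[Ka] A. Kawauchi, *A Survey of Knot Theory*, Birkhäuser, 1996.

[Mo] E. E. Moise, *Affine structures in 3-manifolds VIII*, Ann. of Math. 59 (1954), 159–170.

[PS] A. Petrunin and S. Stadler, *Six proofs of the Fáry–Milnor theorem*, arXiv:2203.15137.

[SW] I. J. Schoenberg and A. Whitney, *A theorem on polygons in $n$ dimensions with applications to variation-diminishing and cyclic variation-diminishing linear transformations*, Compositio Math. 9 (1951), 141–160.
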